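\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\bB{\mathbf B}
\newcommand\bD{\mathbf D}
\newcommand\bG{\mathbf G}
\newcommand\bM{\mathbf M}
\newcommand\bP{\mathbf P}
\newcommand\bR{\mathbf R}
\newcommand\bS{\mathbf S}
\newcommand\bT{\mathbf T}
\newcommand\bW{\mathbf W}
\newcommand\bY{\mathbf Y}
\newcommand\bZ{\mathbf Z}
\newcommand\fM{\mathfrak M}
\newcommand\wt{\widetilde}
\newcommand\To{\longrightarrow}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[equation]{Lemma}

\title{Virtual structure sheaves from free curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
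\begin{abstract} \noindent
We show that the derived structure sheaf of the space of stable maps to a rationally connected variety is, in every genus and degree, a direct summand of the pushforward of a Koszul complex. The complex is made from boundary divisors on a smooth compactification of the space of very free curves of a higher degree.

Classical vanishing theorems therefore hold for those coherent classes on the derived space which extend to higher degree.
\end{abstract}
\maketitle

\section*{Introduction}
In genus 0 the stable maps to a hypersurface $X\subset\PP^N$ are cut out of a smooth stack by a section of a vector bundle \cite{Kon, KKP}. Their derived structure sheaf is then a Koszul complex, and questions about it become questions about bundles on a smooth space. The Quantum Lefschetz formula is the best known consequence.

In higher genus one loses both the smooth stack and the bundle. Oh and Thomas \cite{OT}, generalising Chang-Li \cite{CL}, replace them by a quasi-smooth stack and a 2-term complex. Another approach keeps a classical ambient space, namely a resolution of the closure of the locus of smooth curves, and has to account separately for the other components \cite{VZ, LZ, CMMP}.

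Here we show that when $X$ is rationally connected (a Fano hypersurface, for instance) the closure of the smooth unobstructed curves sees the whole derived moduli space, provided we raise the degree. This includes the components of excess dimension and the higher homotopy sheaves. No equations for $X$ are involved. Our data are
\begin{itemize}
\item a smooth projective rationally connected variety $X$ over $\C$, of positive dimension,
\item the derived stack $\bM:=\bM_{g,n}(\beta)$ of stable maps to $X$ \cite{STV},
\item for a curve class $\gamma$ and $m\ge3$, the stack $\bW:=\bM_{g,n+m}(\beta+m\gamma)$, whose last $m$ markings we call $q_1,\dots,q_m$.
\end{itemize}
Let $\bD_j\subset\bW$ be the divisor of curves with a genus 0 tail of class $\gamma$ whose only marking is $q_j$. It is the derived zero locus of a section $s_j$ of a line bundle $L_j$. Deleting the tails maps $\bD:=\bD_1\cap\dots\cap\bD_m$ to $\bM$.

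Call $f\colon C\to X$ \emph{very free} if $H^1(f^*T_X(-p-p'))=0$ for some distinct smooth points $p,p'\in C$. Such maps form a smooth open substack $W^\circ\subset\bW$ of the expected dimension, in which the maps from smooth curves are dense. Resolve its closure, without changing $W^\circ$, to get a smooth projective Deligne-Mumford stack $\wt W$. Let $\bZ:=\bD\times_{\bW}\wt W$, with its projection $\pi\colon\bZ\to\bM$. Thus
$$
\cO_{\bZ}\ =\ \Big(\Lambda^\bullet\big(L_1^*\oplus\dots\oplus L_m^*\big),\ (s_1,\dots,s_m)\Big)
$$
is an ordinary Koszul complex on $\wt W$.

\begin{thm*}
There is a class $\gamma$, depending only on $X$, such that for all $g,n,\beta$ and all sufficiently large $m$ the natural map
\begin{equation}\label{main}
\cO_{\bM}\To R\pi_*\cO_{\bZ}
\end{equation}
has a left inverse in the derived category of $\bM$.
\end{thm*}

This lets us carry vanishing theorems from $\wt W$ to $\bM$. Let $E$ and $E_0$ be perfect complexes on $\bW$ and $\bM$, with a morphism from $E|_{\bD}$ to the pullback of $E_0$. Say that $a\in H^i(\bM,E_0)$ \emph{extends} to $a'\in H^i(\bW,E)$ if this morphism takes $a'|_{\bD}$ to the pullback of $a$.

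\begin{cor*}
Suppose $a$ extends to $a'$. Then $a=0$ in each of these cases.
\begin{enumerate}
\item $E$ has Tor-amplitude in degrees $\ge0$, and either $i<0$, or $i=0$ and $a'$ vanishes on $W^\circ$.
\item $E|_{\wt W}$ is the dual of a nef line bundle whose numerical dimension exceeds $i$ on every component.
\item $E=E_0=\cO$, and $a$ has nonzero weight for a torus acting on $X$.
\end{enumerate}
\end{cor*}

Indeed $\pi^*$ is injective on $H^*(E_0)$, by the Theorem and the projection formula, so it suffices that $a'$ vanish on $\wt W$. For (1) this holds because $h^0(E|_{\wt W})$ is torsion free and there are no lower cohomology sheaves. For (2) it is Kawamata-Viehweg vanishing. For (3) we take $\wt W$ equivariant, replace $a'$ by its component of the given weight, and recall that a connected group acts trivially on $H^i(\wt W,\cO)$ by Hodge theory.

The Theorem has two limitations. The left inverse is constructed by obstruction theory, and we do not obtain from it a formula for the virtual cycle. It also says nothing about the quintic threefold, which has no very free curves. So it is a higher genus substitute for the geometry underlying Quantum Lefschetz, and falls short of a numerical Quantum Lefschetz formula.

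The closest earlier results concern the smoothing of combs. Koll\'ar-Miyaoka-Mori \cite{KMM} and Graber-Harris-Starr \cite{GHS} make a single curve unobstructed by attaching free rational curves to it. Tian-Zong \cite{TZ} and Koll\'ar-Tian \cite{KT} use combs in one parameter families to study 1-cycles. Our task is to do this over the whole of a proper derived base, where we must allow the attached curves to degenerate. The shape of \eqref{main} is that of the characterisation of rational singularities by Kov\'acs and Bhatt \cite{Kov, Bh}. The tensor power argument of Section \ref{retr} is a variant of the nilpotence used in descent theory \cite{Ma}. The gluing of charts of different dimensions in Section \ref{last} is in the spirit of Kuranishi structures \cite{FO}.

\subsection*{Plan of paper} Section \ref{teeth} finds the rational curves to be attached, and Section \ref{retr} gives a way of splitting maps like \eqref{main} on open subsets. Section \ref{idea} proves a local form of the Theorem and describes what stands in the way of globalising it. The proof is completed in Section \ref{last}.

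From now on functors and fibre products are derived, and limits are taken in the stable $\infty$-category of quasi-coherent complexes.

We use the following standard facts \cite{STV, MR}. The stack $\bM_{g,n}(\beta)$ lies over Costello's smooth stack $\fM_{g,n,\beta}$ of prestable curves with classes assigned to their components \cite{Co}, with relative tangent complex $R\Gamma(f^*T_X)$. Its forgetful and gluing maps are base changes of those of $\fM_{g,n,\beta}$. So $\bM_{g,n+1}(\beta)$ is its universal curve, and the map which glues on a genus 0 tail is \'etale locally the inclusion of the derived zero locus of one function.

\section{Teeth}\label{teeth}
A genus 0 stable map $f\colon R\to X$ with a distinguished marking $p$, its \emph{root}, is \emph{free} if $H^1(f^*T_X(-p))=0$. Let $V$ be the stack of free 1-pointed stable maps of all degrees. It is smooth over $X\times\fM_{0,1}$. In particular any set of nodes can be smoothed while keeping the other nodes and $f(p)$. We write $v_R\in T_{f(p)}X$ for the derivative of $f$ at $p$, defined up to scale.

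We need a single family of such curves, passing through every point, whose members through a general point form a connected set.

\begin{lem}\label{V0}
There is a connected component $V_0$ of $V$ such that $V_0\to X$ has connected general fibre, and every fibre contains a very free curve with irreducible domain.
\end{lem}

\begin{proof}
A very free rational curve passes through each point of $X$ \cite[IV.3.9]{K2}. So there are components $V_1,\dots,V_s$ whose irreducible very free members cover $X$. We allow repetition and take $s\ge2$. Put $V':=\bigsqcup V_i$. Over a dense open $X^\circ\subset X$ there is a factorisation $V'\to H\to X^\circ$, with the first map smooth and surjective with connected fibres, and the second finite \'etale of some degree $\ell\ge2$.

For $x\in X^\circ$ consider the free curves made from a contracted $\PP^1$ carrying the root, with $\ell$ curves attached to it, one from each component of $V'_x$. For fixed $x$ they form a connected family. As $x$ varies they stay in one component $V_0$ of $V$. So they single out a monodromy invariant component of the general fibre of $V_0\to X$. The monodromy is transitive because $V_0$ is irreducible, so that fibre is connected.

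Let $A_i$ parametrise irreducible very free members of $V_i$ with $\ell-1$ further distinct points mapping into $X^\circ$. It is connected. Attaching members of $V'$ at these points gives a family of free curves over $B_i:=A_i\times_{X^{\ell-1}}(V')^{\ell-1}$. By the factorisation through $H$, every connected component of $B_i$ surjects onto $A_i$. One of these components maps to $V_0$. To see this, take a curve of the previous paragraph in which a branch from $V_i$ is irreducible and very free, and smooth the node joining that branch to the contracted $\PP^1$.

Finally let $x\in X$, and choose an irreducible very free member of some $V_i$ rooted at $x$. After deforming it with its root fixed, it meets $X^\circ$. We have just shown that attaching suitable free curves to it gives a point of $V_0$. This point is very free, so its general smoothing in $(V_0)_x$ is too.
\end{proof}

Let $\delta$ be the class of the curves in $V_0$, and let $U\supset V_0$ be a resolution of the closure of $V_0$ in $\bM_{0,1}(\delta)$. It is a smooth projective Deligne-Mumford stack with an evaluation map $e\colon U\to X$. We call its points \emph{teeth}. We make no assumption on the teeth outside $V_0$.

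\section{Retractions}\label{retr}
Let $\bB$ be a separated quasi-smooth derived Deligne-Mumford stack of finite type, and $e\colon\bP\to\bB$ a separated morphism of finite type from a derived Deligne-Mumford stack. A \emph{retraction} of $e$ is a left inverse $\tau$ of $\cO_{\bB}\to e_*\cO_{\bP}$. A \emph{local section} is a $\bB$-morphism $\sigma\colon\bB'\to\bP$, where $\bB'$ is affine and $\bB'\to\bB$ is an \'etale cover. We say $\sigma$ \emph{represents} $\tau$ if $\sigma^*$ is homotopic to the composition
$$
e_*\cO_{\bP}\xrightarrow{\ \tau\ }\cO_{\bB}\To\cO_{\bB'}.
$$
Equivalently, the pullback of $\tau$ to $\bB'$ is the retraction given by restricting to the section $\sigma$. Represented retractions are preserved by base change, products over $\bB$ and composition, after refining the covers.

\begin{lem}\label{two}
Both $e\colon U\to X$ and the universal curve $u\colon\cC\to\bM$ have a retraction which is represented by every local section.
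\end{lem}

\begin{proof}
In each case it suffices to show that a retraction exists, and that after base change to an affine \'etale cover there is only one.

Replacing $U$ by a projective resolution $U'$ of its coarse space does not change $e_*\cO$, since quotient singularities are rational. Let $\Sigma\subset U'$ be a smooth complete intersection, generically finite over $X$. Restriction to $\Sigma$, followed by the Jacobian $\cO_\Sigma\to\omega_{\Sigma/X}$ and the trace, is a retraction after division by the degree. If $c$ is the relative dimension of $e$ and $X'\to X$ is \'etale with $X'$ affine, duality gives
$$
\Hom_{X'}(e_*\cO_{U'},\cO_{X'})\ =\ \Gamma\big(X',R^ce_*\omega_{U'/X}\big).
$$
The sheaf on the right is torsion free by Koll\'ar's theorem \cite[Theorem 2.1]{K1}. Composition with the unit maps it to $\cO_X$. This map is generically an isomorphism by Lemma \ref{V0}, so it is injective. This gives uniqueness.

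For $u$, the Atiyah class of a relatively ample line bundle gives an element of $H^1(\cC,\omega_u)=\Hom(u_*\cO_{\cC},\cO_{\bM})$. Its trace is a unit, its value at each closed point being the degree on the fibre. Dividing by it gives a retraction. The cone of $\cO_{\bM}\to u_*\cO_{\cC}$ is a vector bundle in degree 1, which has no nonzero morphisms to $\cO$ on an affine.
\end{proof}

Removing a closed subset from $\bP$ usually destroys its retractions. The next lemma shows that in a product we may remove a great deal, as long as a bounded number of factors are left unconstrained.

\begin{lem}\label{wedge}
There is an integer $r=r(\bB)$ with the following property. Let $k>r$, and for $1\le a\le k$ let $\bP_a\to\bB$ have a retraction represented by $\sigma_a\colon\bB_a\to\bP_a$. Let $\bG$ be an open substack of $\prod_a\bP_a$ containing the image of
$$
\bP_J\ :=\ \prod_{a\in J}\bB_a\times\prod_{a\notin J}\bP_a
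$$
for every $J\subset\{1,\dots,k\}$ with $|J|\ge k-r$. (Products are over $\bB$.) Then $\bG\to\bB$ has a retraction represented by $\prod_a\sigma_a$.
\end{lem}

\begin{proof}
Let $F$ be a flat $\cO_{\bB}$-module with $h^0(F)$ locally countably generated. Countably generated flat modules over a Noetherian ring have projective dimension at most 1, so on an affine $\Ext^i(F,\cO)=0$ for $i>1$. Let $b\ge1$ bound the cohomological dimension of \'etale sheaves of $\Q$-vector spaces on $\bB$, and set $r:=b+1$. Then
\begin{equation}\label{ext}
\Ext^i_{\bB}(F,\cO_{\bB})\ =\ 0\quad\text{for }i>r.
\end{equation}

We omit pushforwards to $\bB$ from the notation. Put
$$
\Lambda\ :=\ \lim_{|J|\ge k-r}\ \bigotimes_{a\in J}\cO_{\bB_a}.
$$
By hypothesis $\tau_a$ and the identity give a morphism from the arrow $\cO_{\bP_a}\to\cO_{\bB_a}$ to the arrow $\cO_{\bB}\to\cO_{\bB_a}$. Tensoring these gives a morphism of cubical diagrams, and hence maps
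$$
\cO_{\bB}\To\cO_{\bG}\To\lim_{|J|\ge k-r}\cO_{\bP_J}\To\Lambda
$$
whose composition is the unit. So it is enough to split $\cO_{\bB}\to\Lambda$.

Let $\Phi$ be the fibre of this map. The limit over \emph{all} subsets $J$ is $\cO_{\bB}$. Adding the missing subsets one at a time, largest first, gives $\Phi$ a finite filtration with graded pieces
$$
\bigotimes_{a\in J}\cO_{\bB_a}\otimes\bigotimes_{a\notin J}\big(\cO_{\bB_a}/\cO_{\bB}\big)[-1],\qquad|J|<k-r.
$$
Each $\cO_{\bB_a}/\cO_{\bB}$ is flat, because $\bB_a\to\bB$ is affine and faithfully flat. So every graded piece has the form $F[-i]$ with $i>r$. By \eqref{ext} the map $\Phi\to\cO_{\bB}$ is zero, which gives the splitting.

On the affine $\prod_a\bB_a$ this splitting is unique, since $\Phi[1]$ is built from complexes $F[-i]$ with $i\ge r\ge2$. There $\prod_a\sigma_a$ defines another splitting which factors through $\Lambda$, so the two agree.
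\end{proof}

\section{Idea of the proof}\label{idea}
Locally on $\bM$ the Theorem comes from the deformation theory of combs \cite{KMM, GHS}, which we recall in the form we need. Let $f\colon C\to X$ be a map from a marked prestable curve, and $A$ a subset of the markings. Attach curves $R_a\in V$ by their roots at distinct smooth unmarked points $z_a\in C$, and suppose the resulting comb is stable.

\begin{lem}\label{comb}
Suppose no nonzero $\alpha\in H^0\big(C,f^*\Omega_X\otimes\omega_C(A)\big)$ satisfies
$$
\langle\alpha(z_a),v_{R_a}\rangle\ =\ 0\quad\text{for all }a.
$$
Then evaluation at $A$, from the derived moduli space to $X^A$, is smooth at the comb. If $C$ is stable as an $N$-marked curve, so is the map to $\overline M_{g,N}\times X^A$.
\end{lem}

\begin{proof}
Relative to $\fM\times X^A$ the obstruction space is $H^1$ of $T_X(-A)$ on the comb. The $R_a$ are free, so this is $H^1(C,f^*T_X(-A))$. Smooth the $a$th node by $tw=\epsilon$, where $t$ and $w$ are coordinates on $C$ and $R_a$. To first order the term $wv_{R_a}$ in the expansion of the map becomes $\epsilon v_{R_a}/t$ on $C$. So the obstruction to this deformation is, up to sign, the class of the principal part $v_{R_a}/t$. Under Serre duality it is the functional $\alpha\mapsto\langle\alpha(z_a),v_{R_a}\rangle$. By hypothesis these classes span the obstruction space, which proves the first claim.

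These smoothings may be realised by blowing up the points $(z_a,0)$ in $C\times\C$, so they do not move the point of $\overline M_{g,N}$. Since every deformation of $C$ lifts to one of the domain of the comb, the second claim follows.
\end{proof}

Now take $f\in\bM$, and for $A$ take two extra markings $p,p'$. Suppose that
\begin{equation}\label{spare}
\textit{the hypothesis of Lemma \ref{comb} still holds when any one $R_a$ is omitted.}
\end{equation}
Then the comb is unobstructed, and so is the divisor on which any one given node persists. Hence a general nearby curve is smooth. Adding markings to make $C$ stable, the second claim of the Lemma says that this curve has $H^1(T_X(-p-p'))=0$. So, forgetting the extra markings, the comb is a smooth point of the derived moduli space lying in the closure of the very free locus.

We can attach such teeth to all curves in an \'etale neighbourhood of $f$. Where $\wt W\to\bW$ is an isomorphism this gives a section of $\bZ\to\bM$, and so splits \eqref{main} near $f$.

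A global splitting needs a proper family of teeth, such as $U$, and some of these will be obstructed. Lemma \ref{wedge} allows us to assume that very few are. We leave those attached, parametrise them by the smooth stack $U$, and smooth only the others. This gives a chart of smaller dimension than $\bW$, whose general point is still very free.

To control the singularities of this chart, the points where the obstructed teeth are attached must move independently in $X$, even when they collide. So we attach the teeth in bunches, called stars, in which the free teeth make up for the others. The charts then turn out to have rational singularities. Coherent cohomology cannot distinguish them from their resolutions, and these map to $\wt W$.

\section{Proof of main result}\label{last}

\subsection*{Stars} Let $r=r(X)$ be the integer of Lemma \ref{wedge}. Let $\Pi\to X$ be the projective bundle of pairs $(x,[P])$, where $P(t)\ne0$ is a polynomial of degree $<r$ with coefficients in $T_x^*X$. Set
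$$
k\ :=\ r+\dim\Pi+1,\qquad\gamma\ :=\ k\delta.
$$
Given $z_a\in\C^*$ and a local section $\sigma_a\colon X_a\to V_0$, let $\Pi_a\subset\Pi$ be the constructible set of $(x,[P])$ such that $\langle P(z_a),v_R\rangle=0$ for some tooth $R\in\sigma_a(X_a)$ rooted at $x$.

\begin{lem}\label{general}
We can choose distinct $z_1,\dots,z_k$ and local sections $\sigma_1,\dots,\sigma_k$ so that no point of $\Pi$ lies in more than $\dim\Pi$ of the sets $\Pi_a$.
\end{lem}

\begin{proof}
We arrange by induction on $a$ that, for each $l$, the points lying in at least $l$ of $\Pi_1,\dots,\Pi_a$ form a set of codimension at least $l$. For this it is enough to make $\Pi_a$ nowhere dense in each of finitely many given irreducible subvarieties $Z\subset\Pi$.

Choose $z_a$ so that $P(z_a)\ne0$ on a dense open subset $Z^\circ$ of each $Z$. Let $B$ be an affine scheme, \'etale over the irreducible very free locus of $V_0$, which surjects onto $X$. It exists by Lemma \ref{V0}, and is smooth over $X$ of relative dimension $c$. A very free rational curve deforms with its root fixed and its derivative varying in an open subset of $T_xX$. So the equation $\langle P(z_a),v_R\rangle=0$ cuts out a subset of $Z^\circ\times_XB$ of dimension less than $\dim Z+c$.

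The part of this subset lying over a general codimension $c$ linear section of $B$ therefore has dimension less than $\dim Z$. For any given $x$, a general such section is \'etale over $X$ at some point above $x$. So we may take for $X_a$ a disjoint union of affine opens in finitely many of these sections.
\end{proof}

Let $\bS$ be the $k$-fold fibre product of $U$ over $X$. We view its points as \emph{stars}: a contracted $\PP^1$ with root at $\infty$, a marking $q$ at $0$, and the $a$th tooth attached at $z_a$. This defines a map $\bS\to\bM_{0,2}(\gamma)$.

Given $N\subset\{1,\dots,k\}$, replace the teeth indexed by $N$ with markings. Call $N$ \emph{admissible} for the star if the remaining teeth lie in $V_0$, and evaluation at the root and the new markings,
\begin{equation}\label{adm}
\bM_{0,2+|N|}\big(\gamma-|N|\delta\big)\To X\times X^N,
\end{equation}
is smooth at the resulting curve. Let $\bS^\circ\subset\bS$ be the open substack of stars which have an admissible set.

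Suppose $|N|\le r$, and that the $a$th tooth lies in $\sigma_a(X_a)$ for all $a\notin N$. We claim that $N$ is admissible. Apply Lemma \ref{comb} to the contracted $\PP^1$, with $A=\{\infty\}\cup\{z_a\}_{a\in N}$. The sections $\alpha$ have the form
$$
\frac{P(t)\,dt}{\prod_{a\in N}(t-z_a)}\,,\qquad\deg P<|N|\le r.
$$
There are more than $\dim\Pi$ indices $a\notin N$, so Lemma \ref{general} gives the hypothesis of Lemma \ref{comb}. This proves the claim.

By Lemmas \ref{two} and \ref{wedge} we conclude that
\begin{equation}\label{star}
\bS^\circ\to X\ \text{ has a retraction represented by }\ \sigma:=\textstyle\prod_a\sigma_a.
\end{equation}
The stars in the image of $\sigma$ have all their teeth in $V_0$. Taking $P$ constant in Lemma \ref{general} shows that the derivatives of these teeth span $T_xX$.

\subsection*{Charts} By a \emph{chart} we mean a derived stack
$$
\bY\ =\ \bM_{g,n'+l}(\beta')\times_{X^l}U^l.
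$$
Its points consist of a stable map, the \emph{body}, and $l$ \emph{frozen} teeth. Let $Y^\circ$ be the open locus where the body is very free and the frozen teeth lie in $V_0$. It is smooth, because $V_0\to X$ is. Call $y\in\bY$ \emph{good} if, near $y$, the chart is classical with rational singularities and $Y^\circ$ is dense.

\begin{lem}\label{ops}
Each of the following operations takes a good point of one chart to a good point of another.
\begin{enumerate}
\item Adding a marking at any point of the body, and stabilising.
\item Making a frozen tooth which lies in $V_0$ part of the body.
\item Attaching a star by its root at one of the first $n'$ markings, freezing the teeth in an admissible set $N$ and adding the rest of the star to the body.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The new chart is the universal curve over $\bY$, so it is classical. Adding a marking preserves very freeness, which gives the density condition. A general body is smooth, so near $y$ we may choose a resolution $\wt Y\to\bY$ on which the singular bodies lie over a normal crossings divisor. The pullback of the universal curve to $\wt Y$ has local equations $uv=\prod t_i^{a_i}$. These are normal toric singularities, hence rational. By flat base change its structure sheaf pushes forward to that of the universal curve over $\bY$. So the latter has rational singularities as well.

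For the other two parts we use the following observation. Suppose that near $y'$ the derived zero locus of a function on a chart $\bY'$, vanishing at $y'$, is classical with rational singularities, and lies generically in $Y'^\circ$. By Nakayama's lemma $\bY'$ is classical near $y'$ and the function is not a zero divisor. Elkik's theorem \cite{El} says that a scheme has rational singularities along a Cartier divisor which has them, so $\bY'$ has rational singularities at $y'$. In particular it is normal there, and its unique component through $y'$ meets $Y'^\circ$. Thus $y'$ is good.

(2) Near the tooth in question $U$ is open in $\bM_{0,1}(\delta)$. So $\bY$ is \'etale locally such a zero locus in the new chart $\bY'$. Attaching a free tail preserves very freeness, so $Y^\circ$ maps into $Y'^\circ$.

(3) Let $\bR$ be the base change of \eqref{adm} along $X\times U^N\to X\times X^N$. Near our star it is smooth over $X\times U^N$, and therefore over $X$. So $\bY\times_X\bR$ is smooth over $\bY$, and is classical with rational singularities. It is \'etale locally the zero locus of a function on the new chart $\bY'$.

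The evaluation map $Y^\circ\to X$ is dominant on every component, since the bodies are very free. So generic points of $\bY\times_X\bR$ lie over generic points of both factors. There the frozen teeth lie in $V_0$, and the body is a very free curve with a free tail attached. These points lie in $Y'^\circ$, and the observation applies.
\end{proof}

\subsection*{Combs of stars} Attaching $m$ stars to the curves in $\bM$ gives a map
$$
\bT\ :=\ \bM_{g,n+m}(\beta)\times_{X^m}(\bS^\circ)^m\To\bD.
$$
Let $I=\{1,\dots,m\}\times\{1,\dots,k\}$ index the teeth. For $J\subset I$, freezing the teeth outside $J$ maps $\bT$ to the chart
$$
\bY_J\ :=\ \bM_{g,\,n+m+|I\setminus J|}\big(\beta+|J|\delta\big)\times_{X^{I\setminus J}}U^{I\setminus J}.
$$
For $J\subset K$, gluing on the teeth in $K\setminus J$ gives a map $\bY_J\to\bY_K$ which takes $Y_J^\circ$ into $Y_K^\circ$. These maps form a commutative diagram under $\bT$, whose last term is $\bY_I=\bW$.

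Let $\bG_J\subset\bT$ be the open set of points whose teeth indexed by $J$ lie in $V_0$ and whose image in $\bY_J$ is good. Put $\bG:=\bigcup_J\bG_J$. By Lemma \ref{ops}(2),
\begin{equation}\label{max}
\text{for each }t\in\bG\text{ the poset }\{J\colon t\in\bG_J\}\text{ has a greatest element,}
\end{equation}
namely the set of all teeth of $t$ which lie in $V_0$.

\begin{lem}\label{G}
For all sufficiently large $m$, the map $\bG\to\bM$ has a retraction.
\end{lem}

\begin{proof}
Let $h_0\ge1$ bound $h^1(f^*T_X(-p-p'))$ over all $f\in\bM$ and all pairs of smooth points $p,p'$, and set $h=2h_0$. Let $\bP$ be the $h$-fold product over $\bM$ of $\cC\times_X\bS^\circ$. It parametrises a curve in $\bM$, with $h$ points on it and a star at each. Let $\bP^\circ$ be the open subset where
\begin{itemize}
\item the $h$ points are distinct, smooth and unmarked,
\item all teeth of all $h$ stars lie in $V_0$, and
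\item for some choice of one tooth from each star, the comb made by attaching these $h$ teeth is a good point of $\bM_{g,n}(\beta+h\delta)$.
\end{itemize}
By Lemma \ref{two} and \eqref{star}, $\bP\to\bM$ has a retraction represented by any local section whose stars are pulled back from $\sigma$.

We can choose such a local section with image in $\bP^\circ$. Fix $f\in\bM$ and $p,p'$. A nonzero $\alpha\in H^0(f^*\Omega_X\otimes\omega_C(p+p'))$ is nonzero at a general point $z$ of some component of $C$. Any star over $f(z)$ in the image of $\sigma$ has a tooth $R$ with $\langle\alpha(z),v_R\rangle\ne0$, since the derivatives of its teeth span. So we can choose $h_0$ points and teeth, one after another, for which the hypothesis of Lemma \ref{comb} holds. Doing this twice gives \eqref{spare}, so the comb is good by Section \ref{idea}. The points and their lifts to the domain of $\sigma$ extend over an affine \'etale neighbourhood of $f$, which we shrink so that it maps into $\bP^\circ$. Finitely many of these neighbourhoods cover $\bM$.

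Now apply Lemma \ref{wedge} to $r(\bM)+1$ copies of $\bP$. It gives a retraction of the open subset of their product where at least one coordinate lies in $\bP^\circ$. For $m\ge h(r(\bM)+1)$, multiplying by further copies of $\cC\times_X\bS^\circ$ gives an open subset
$$
\bG'\ \subset\ (\cC\times_X\bS^\circ)^m
$$
with a retraction over $\bM$.

The map $\bT\to(\cC\times_X\bS^\circ)^m$ is a base change of the proper birational map from $\fM_{g,n+m,\beta}$ to the $m$th fibre power of the universal curve over $\fM_{g,n,\beta}$. The source of the latter is smooth and its target has normal toric singularities, so it pushes $\cO$ forward to $\cO$. Therefore the preimage of $\bG'$ in $\bT$ also has a retraction. It remains to see that this preimage is contained in $\bG$.

A point $t$ of the preimage has $h$ stars which define a point of $\bP^\circ$. Start from the good comb made of one tooth from each of them. Restore their markings $q_j$ by Lemma \ref{ops}(1). Restore each of their other teeth by adding a marking, attaching the tooth frozen, and applying Lemma \ref{ops}(2); the middle step preserves goodness because $V_0\to X$ is smooth. Finally attach the other $m-h$ stars, each with an admissible set frozen, by Lemma \ref{ops}(1) and (3). This exhibits $t$ as a point of some $\bG_J$.
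\end{proof}

\subsection*{Gluing} We choose resolutions $\wt Y_J$ of the closures of the $Y_J^\circ$ by descending induction on $J$, starting from $\wt Y_I=\wt W$. At each step we resolve the closure of the graph of the maps $Y_J^\circ\to\wt Y_K$, for all $K\supsetneq J$, without changing the smooth stack $Y_J^\circ$. The maps $\bY_J\to\bY_K$ then lift to maps $\wt Y_J\to\wt Y_K$. The lifts are unique, so they form a commutative diagram.

Let $F_J$ be the pushforward to $\bT$ of the structure sheaf of $\bT\times_{\bY_J}\wt Y_J$. We get compatible maps
$$
\cO_{\bT}\To F_I\To F_K\To F_J\qquad\text{for }J\subset K.
$$
Good points are rational singularities, so base change shows that
\begin{equation}\label{iso}
\cO_{\bT}\To F_J\quad\text{is an isomorphism on }\bG_J.
\end{equation}

For a nonempty chain $\kappa=(J_0\subsetneq\dots\subsetneq J_l)$ of subsets of $I$, let $j_\kappa$ be the inclusion into $\bG$ of $\bG_\kappa:=\bG_{J_0}\cap\dots\cap\bG_{J_l}$. Enlarging a chain shrinks both $\bG_\kappa$ and $J_0$. So $\kappa\mapsto j_{\kappa*}\big(F_{J_0}|_{\bG_\kappa}\big)$ is a functor on the finite poset of chains, and we have a commutative square
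$$
\begin{array}{ccc}
\cO_{\bG} & \To & \lim_\kappa\, j_{\kappa*}\cO_{\bG_\kappa} \\[3pt]
\big\downarrow && \big\downarrow \\[3pt]
F_I|_{\bG} & \To & \lim_\kappa\, j_{\kappa*}\big(F_{J_0}|_{\bG_\kappa}\big).
\end{array}
$$
The right hand arrow is an isomorphism by \eqref{iso}. So is the top arrow. Indeed, by \eqref{max} the chains $\kappa$ with $t\in\bG_\kappa$ form a contractible poset for each $t\in\bG$. Thus $\operatorname{colim}_\kappa j_{\kappa!}\Z\to\Z_{\bG}$ is a quasi-isomorphism on stalks, and the top arrow is obtained from it by applying $R\mathcal Hom(\ \cdot\ ,\cO_{\bG})$.

It follows that $\cO_{\bG}\to F_I|_{\bG}$ has a left inverse. In other words the projection $\bG\times_{\bW}\wt W\to\bG$ has a retraction. Composing with the retraction of Lemma \ref{G} gives one for $\bG\times_{\bW}\wt W\to\bM$. This last map factors through $\bD\times_{\bW}\wt W=\bZ$, so \eqref{main} has a left inverse. \qed

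\end{document}
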